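\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}

\newcommand{\BA}{\mathbb A}\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}\newcommand{\BZ}{\mathbb Z}
\newcommand{\BL}{\mathbb L}
\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathscr A}\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}\newcommand{\sR}{\mathscr R}
\newcommand{\sX}{\mathscr X}\newcommand{\sY}{\mathscr Y}
\newcommand{\prism}{{\boldsymbol\Delta}}
\newcommand{\Syn}{\mathrm{Syn}}\newcommand{\HT}{\mathrm{HT}}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
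\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{Rigidity of the syntomification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular $p$-adic formal scheme, flat and locally of finite type over the Witt ring of a perfect field. We prove that its syntomification, regarded as an abstract stack, has no deformations and is the only flat lift of its reduction modulo $p$. We deduce that this reduction, which is a stack of characteristic $p$, determines $X$ and has the same automorphisms as $X$.

The proof begins with a computation of the cotangent complexes of Drinfeld's stacks $\Sigma$, $\Sigma'$, $\Sigma''$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a prime number $p$.

Drinfeld \cite{Dr} and Bhatt--Lurie \cite{BL,BL2,Bh} attach to a $p$-adic formal scheme $X$ three formal stacks $X^\prism$, $X^\cN$, $X^\Syn$ over $\BZ_p$. The last one is the \emph{syntomification} of $X$, and $\cO$-modules on it are the prismatic $F$-gauges. For $X=\Spf\BZ_p$ these stacks are denoted by $\Sigma,\Sigma',\Sigma''$.\footnote{All our stacks are stacks of groupoids, so we disregard the c-structure of \cite{Dr}.}

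The ring $\BZ_p$ appears here in two roles. It is the base over which $X$ is defined, and it is the ring of \emph{coefficients} of $X^\Syn$. This article is about varying the coefficients. For \'etale cohomology nothing is gained by doing so, since the site does not depend on them. The stack $X^\Syn$ is an algebro-geometric object built from Witt vectors, and one could expect it to vary in a family, in particular if $X$ does. We show that it cannot.

\subsection{Formulation of the results}
\subsubsection{The class of formal schemes}\label{sss:good}
We call a $p$-adic formal scheme \emph{good} if it is regular, flat over $\BZ_p$, and locally of finite type over $W(k)$ for some perfect field $k$. The field $k$ is not part of the data. For example, smooth and semistable formal schemes over $\cO_K$ are good for every finite extension $K$ of $W(k)[1/p]$, whatever the ramification.

\subsubsection{Deformations}\label{sss:def}
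Let $\Lambda$ be an Artinian local ring with residue field $\BF_p$. By a \emph{deformation} of $X^\Syn\otimes\BF_p$ over $\Lambda$ we mean a flat formal stack $\sX$ over $\Lambda$ with an isomorphism $\sX\otimes\BF_p\simeq X^\Syn\otimes\BF_p$. Here ``flat formal'' means that each member of some open cover of $\sX$ receives an affine faithfully flat morphism from a formal scheme $\Spf B$, where $B$ is $\Lambda$-flat and has a principal ideal of definition whose generator is a nonzerodivisor in $B\otimes\BF_p$.

No further structure is assumed to deform: neither the map to $\Sigma''$, nor the Frobenius, nor the Hodge--Tate divisor.

\begin{thm}\label{t:rigid}
Let $X$ be good. Every deformation of $X^\Syn\otimes\BF_p$ over $\Lambda$ is isomorphic to $X^\Syn\otimes\Lambda$, and the groupoid of such isomorphisms of deformations is a point.
\end{thm}

\begin{thm}\label{t:tilt}
If $X$ and $Y$ are good, then the functor
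\[
\Isom(X,Y)\longrightarrow\Isom(X^\Syn\otimes\BF_p,\,Y^\Syn\otimes\BF_p)
\]
is an equivalence. Its target is the groupoid of all isomorphisms of stacks.
\end{thm}

\subsubsection{Remarks}
(i) For $X=\Spf\BZ_p$ we get a characterization of $\Sigma''$: it is the unique flat lift of $\Sigma''\otimes\BF_p$, much as $W(k)$ is the unique flat lift of a perfect field $k$. Thus the integral theory of $F$-gauges is determined by a stack of characteristic $p$. This stack has no nontrivial automorphisms. Similarly, the abstract stack $\cO_K^\Syn\otimes\BF_p$ determines the field $K$.

(ii) Flatness of $X$ cannot be dropped. The stack $\BF_p^\Syn$ is obtained from $\{ut=p\}/\BG_m$ by gluing its two open points, and the equation $ut=\varepsilon$ defines a nontrivial deformation of its reduction over $\BF_p[\varepsilon]$.

(iii) The vanishing theorem behind Theorem~\ref{t:rigid} is false for $\Sigma$ in place of $\Sigma''$, see \S\ref{sss:Sigma not rigid}. This is a further reason to prefer $\Sigma''$.

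\subsection{Idea of the proof}
The stack $\Sigma$ carries the Hodge--Tate divisor $\Delta_0$ and its Frobenius preimages $\Delta_1,\Delta_2,\ldots$. We show that the cotangent complex of $\Sigma$ over $\BZ_p$ is the completed direct sum
\begin{equation}\label{e:LSigma}
\BL_\Sigma\simeq\bigoplus_{n\ge0}\cO_{\Delta_n}[-1].
\end{equation}
On $\Sigma''$ the closures of the $\Delta_n$ are linked into an infinite chain, which we call the \emph{spiral}, and the tangent complex is a line bundle on the spiral. The line bundle has weight $p^{n+1}$ on the $n$-th link. Because of this growth, only the initial link contributes to cohomology in low degrees. Its contribution is computed on the Hodge--Tate stack of $X$.

\subsection{Relation to earlier work}
Earlier rigidity statements concern \emph{ring} stacks, or cohomology theories as functors. Mondal \cite{Mo} proved that crystalline cohomology is the only functorial deformation of de Rham cohomology in characteristic $p$. Li and Mondal \cite{LiM} found the endomorphisms of the de Rham cohomology functor. Lahoti and Manam \cite{LM} answered a question from \cite{Dr} by embedding the syntomification into the moduli of algebra stacks. Our theorems concern a single $X$ and a stack with no additional structure.

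Recovering a formal scheme from an object of characteristic $p$ is familiar from the theory of v-sheaves over $\operatorname{Spd}\BZ_p$, see Louren\c co's theorem in \cite[\S18.4]{SW}.

We use three ideas due to others. These are Drinfeld's presentation of $\Sigma'$ as a quotient \cite[\S\S6--7]{Dr}, the contracting property of the Frobenius \cite[\S4.6]{Dr}, and the theorem of Bhatt and Mathew \cite{BM} that regular rings are $F$-smooth.

\subsection{What is not proved}
We do not treat singular $X$, and we do not compute tangent cohomology in degrees above $1$. We make no claim about deformations of the category of $F$-gauges that are not deformations of the stack.

\subsection{Organization of the article}
The facts that we need are listed in \S\ref{s:rec}. The cotangent complexes are computed in \S\ref{s:cot}, and the vanishing theorem is proved in \S\ref{s:van}. Theorems~\ref{t:rigid} and \ref{t:tilt} are proved in \S\ref{s:rigid} and \S\ref{s:tilt}.

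\section{Recollections}\label{s:rec}
A bar over a stack denotes reduction modulo $p$. The $n$-th ghost component of a Witt vector is denoted by $w_n$.

\subsection{The stacks $\Sigma$, $\Sigma'$, $\Sigma''$}
The reference is \cite[\S\S4.5, 4.9, 5.3--5.10, 8.2]{Dr}.

\subsubsection{Morphisms}
There are disjoint open immersions $j_\pm:\Sigma\to\Sigma'$ with images $\Sigma_\pm$, and $\Sigma''$ is their coequalizer. The morphism $\Sigma'\to\Sigma''$ is \'etale and quasi-affine, and $\Sigma''$ has affine diagonal. There is a morphism $F':\Sigma'\to\Sigma$ with $F'j_-=\mathrm{id}$ and $F'j_+=F$. On $\Sigma'$ one has a line bundle $\sL$ and a map $v:\sL\to\cO$.

\subsubsection{Divisors}
Let $D_{-1}\subset\Sigma'$ be the divisor $v=0$. For $n\ge0$ put $\Delta_n=(F^n)^{-1}(\Delta_0)$ and $D_n=(F')^{-1}(\Delta_n)$. Then
\begin{equation}\label{e:restr}
j_+^{-1}(D_n)=\Delta_{n+1}\ \ (n\ge-1),\qquad j_-^{-1}(D_n)=\Delta_n\ \ (n\ge0),\qquad j_-^{-1}(D_{-1})=\emptyset .
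\end{equation}
On $\bar\Sigma'$ there are effective Cartier divisors $\sY_\pm$ with complements $\bar\Sigma_\pm$, such that
\begin{equation}\label{e:Y}
\bar D_{-1}=\sY_-,\qquad \bar D_n=p^n\sY_++p^{n+1}\sY_-\ \ (n\ge0),\qquad j_+^{-1}(\sY_-)=j_-^{-1}(\sY_+)=\bar\Delta_0 .
\end{equation}

\subsubsection{Weights}\label{sss:weights}
A line bundle on $\bar\Sigma'$ will be called \emph{standard of weight $w$} if it is isomorphic to $\sL^{w}\otimes F'^*\cO_\Sigma\{j\}$ for some $j\in\BZ$. One has $\cO_{\bar\Sigma}(\bar\Delta_0)\simeq\cO_{\bar\Sigma}\{p-1\}$. So by \eqref{e:Y}, the bundles $\cO(\bar D_n)$ for $n\ge0$, $\cO(\sY_-)$, and $\cO(\sY_+)$ are standard of weights $0$, $-1$, and $p$.

\subsection{Coordinates on $\Sigma'$ and on the ring stack}\label{ss:coord}
The reference is \cite[\S\S6.2, 7.1--7.3]{Dr}.

\subsubsection{The stack $\Sigma'$}
Let $[\sL]$ be the invertible $W$-module obtained from $\sL$ by the Teichm\"uller map. Consider triples $(\sL,v,\zeta)$, where $\zeta$ is a section of $[\sL^p]$ such that the Witt vector
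\[
\eta:=p+[v^p]\zeta
\]
is primitive. Let $\sG$ be the commutative group of sections $\alpha$ of $[\sL^p]$ with $1-[v^p]\alpha$ invertible, acting by
\begin{equation}\label{e:action}
\zeta\mapsto\frac{\zeta+p\alpha}{1-[v^p]\alpha}.
\end{equation}
Then $\Sigma'$ is the quotient of the stack of triples by $\sG$. The map $F'$ is given by $\eta$, and $\Sigma_-$ (resp.\ $\Sigma_+$) is the locus where $v$ (resp.\ $\zeta$) is invertible.

Let $Z$ be the formal scheme of triples with $\sL$ trivialized. On $Z$ the divisor $D_n$ has the equation $e_n=0$, where
\begin{equation}\label{e:en}
e_{-1}=v,\qquad e_n=w_n(\eta)=p+v^{p^{n+1}}w_n(\zeta)\quad(n\ge0).
\end{equation}

\subsubsection{The ring stack}
The ring stack $\sR=(\BA^1)^\cN$ is the cone of a map $M\to W$. Here $M\subset[\sL]\oplus W$ is defined by $Fx=\zeta y$, and the map sends $(x,y)$ to $[v]x+Vy$. Since $F$ is faithfully flat, the Picard stack $\sR$ is also the cone of
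\begin{equation}\label{e:R}
[\sL]\oplus W\longrightarrow[\sL^p]\oplus W,\qquad(x,y)\mapsto(Fx-\zeta y,\ [v]x+Vy).
\end{equation}
An element $\alpha\in\sG$ acts on the source by $(x,y)\mapsto(x+V(\alpha y),(1-[v^p]\alpha)y)$. It acts trivially on the target.

\subsection{The stacks attached to $X$}
The reference is \cite[\S\S5.3, 5.5, 6.1]{Bh}.

\subsubsection{Definitions}
A $B$-point of $X^\cN$ is a $B$-point of $\Sigma'$ together with an $\sR(B)$-point of $X$. The ring stack descends to $\Sigma''$, and this defines $X^\Syn$. The preimage in $X^\Syn$ of the open substack $\Sigma\subset\Sigma''$ is $X^\prism$, and the preimage of $\Delta_0$ is $X^\HT$. The morphisms $j_\pm$, $F'$, $F$ have analogs for $X$, which satisfy the same identities. Pullbacks of divisors and sheaves from $\Sigma'$ or $\Sigma$ keep their names.

\subsubsection{Perfectoid rings}\label{sss:perfd}
Let $S$ be a $p$-torsion-free perfectoid ring. Write $S=A/(d)$, where $A=W(S^\flat)$, and let $\varphi$ be the Frobenius of $A$. By \cite[Ex.~5.5.6]{Bh},
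\[
S^\cN=\bigl(\Spf A[u,t]/(ut-d)\bigr)/\BG_m ,
\]
where the completion is $(p,d)$-adic, $u$ is a section of $\sL$, and $t=v$. For $w\ge0$ we have $R\Gamma(S^\cN,\sL^w)=Au^w$ and $R\Gamma(S^\cN,\sL^{-w})=At^w$. The open substacks $U_+=\{u\ne0\}$ and $U_-=\{t\ne0\}$ both project isomorphically onto $\Spf A$. One gets $S^\Syn$ by gluing them via $\varphi:U_-\to U_+$. The isomorphism $U_+\simeq S^\prism$ is the one given by the prism $(A,(d))$.

\subsubsection{Local form of a good formal scheme}\label{sss:small}
Let $X$ be good, and let $z_1,\ldots,z_m$ be regular parameters at a closed point. Then $m\ge1$. The map $z:X\to\BA^m_{W(k)}$ is unramified at this point. So after shrinking $X$ we can embed it as a closed formal subscheme into an affine formal scheme $P$ which is \'etale over $\BA^m_{W(k)}$. The ideal of $X$ contains an element
\[
f=p-\sum a_iz_i .
\]
This is a regular parameter of $P$, so after further shrinking it generates the ideal. For the Frobenius lift $z_i\mapsto z_i^p$, the element $\delta(f)$ is invertible near our point, and we may assume it invertible. Then the $p$-completion $S$ of $\cO(X)[z_1^{1/p^\infty},\ldots,z_m^{1/p^\infty}]$ is perfectoid and is a quasisyntomic cover of $\cO(X)$.

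We call $X$ \emph{small} if it has been presented in this way. In this case $S^\cN\to X^\cN$ is a flat cover, see \cite[Rem.~5.5.18]{Bh} or \cite[Prop.~3.2.10]{MM}. Hence $X^\Syn\otimes\Lambda$ is a flat formal stack, and $\sY_\pm$ pull back to effective Cartier divisors on $\bar X^\cN$.

\subsection{A consequence of $F$-smoothness}
Let $X$ be small. For an $\cO$-module $\sF$ on $\bar X^\cN$, put
\[
K(\sF):=\fib\bigl(R\Gamma(\bar X^\cN,\sF)\longrightarrow R\Gamma(\bar X^\prism,j_+^*\sF)\bigr).
\]

\begin{prop}\label{p:K}
Let $\sF$ be either $\sL^w|_{\sY_-}$ or a standard line bundle of weight $w$. Then $K(\sF)$ lies in degrees $\ge w+2$, and it is zero if $w>m$.
\end{prop}

\begin{proof}
The complex $R\Gamma(X^\cN,\sL^w\otimes F'^*\cO\{j\})$ is the $w$-th term of the Nygaard filtration of the absolute prismatic cohomology $\prism_X\{j\}$, and $j_+^*$ is the divided Frobenius \cite[\S5.5]{Bh}. Filter both sides by powers of $v$. The maps on graded pieces are
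\[
\varphi_i:\cN^i\prism_X\to\overline\prism_X\{i\},\qquad i\ge w,
\]
where $\cN^i$ denotes the Nygaard graded piece and $\overline\prism_X\{i\}=R\Gamma(X^\HT,\cO\{i\})$.

Regular noetherian rings are $F$-smooth \cite[Def.~4.1, Thm.~4.15]{BM}. This means that all $\prism_X\{j\}$ are Nygaard-complete, and that for every $i\in\BZ$ the complex $\fib(\varphi_i)$ has $p$-complete Tor-amplitude in degrees $\ge i+2$ over $\cO(X)$. Since $X$ is flat over $\BZ_p$, the complex $K(\sL^i|_{\sY_-})=\fib(\varphi_i)/p$ lies in degrees $\ge i+2$.

By \cite[\S4.7, Rem.~5.5.8]{BL}, the source and target of $\varphi_i$ are fibers of maps between complexes having increasing filtrations with graded pieces $\bigwedge^a\BL_X[-a]$. Since $\BL_X=(\cO\to\cO^m)$, these pieces lie in degrees $\le m$. So $\fib(\varphi_i)$ lies in degrees $\le m+2$, and it vanishes for $i>m$.

This settles the first case. The second follows from it because both filtrations are complete.
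\end{proof}

\section{The cotangent complex}\label{s:cot}
\subsection{Formulation}
The stack $\Sigma'$ is a quotient of a formally smooth formal scheme by a formally smooth affine group. By \eqref{e:R}, the same is true of $\sR$ over $\Sigma'$. So these stacks are formally smooth, and their cotangent complexes $\BL$ are found by linearizing the presentations. The lifts of a point along a square-zero extension with ideal $J$ form a torsor under the two-term complex $R\Hom(\BL,J)$.

If $P$ is \'etale over $\BA^m_{W(k)}$, then $P^\cN$ is formally \'etale over $\sR^m$, so the same remarks apply to $P^\cN$ and $P^\Syn$. Below, direct sums are derived completed, and $\sM^\vee$ means the derived dual of $\sM$ on the ambient stack.

Define line bundles on $D_n$ by
\begin{equation}\label{e:AB}
\begin{aligned}
\sA_{-1}&=\cO_{D_{-1}},&\qquad \sA_n&=\sL^{p^{n+1}}|_{D_n}\quad(n\ge0),\\
\sB_{-1}&=\sL^{-1}|_{D_{-1}},& \sB_n&=\sL^{p^{n+1}}(D_n)|_{D_n}\quad(n\ge0).
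\end{aligned}
\end{equation}

\begin{thm}\label{t:cot}
(i) One has $\BL_{\sR/\Sigma'}=\bigoplus_{n\ge-1}\sA_n^\vee$ and $\BL_{\Sigma'/\BZ_p}=\bigoplus_{n\ge-1}\sB_n^\vee$.

(ii) One has $\BL_{P^\cN/\BZ_p}=\bigoplus_{n\ge-1}\sE_n^\vee$, where $\sE_n$ is a vector bundle on $D_n\subset P^\cN$. The transitivity triangle of $P^\cN\to\Sigma'\to\Spf\BZ_p$ comes from exact sequences
\begin{equation}\label{e:E}
0\to\sA_n^{\oplus m}\to\sE_n\to\sB_n\to0 .
\end{equation}

(iii) For $\sM=\sA,\sB,\sE$, the descent datum of the corresponding cotangent complex along $\Sigma'\to\Sigma''$ is given by isomorphisms $j_+^*\sM_n\simeq j_-^*\sM_{n+1}$, $n\ge-1$.
\end{thm}

\subsubsection{Remark}
Restricting (i) to $\Sigma_-$ gives \eqref{e:LSigma}. The determinant of $\cO_{\Delta_n}[-1]$ is $\cO(-\Delta_n)$, and $\cO_\Sigma\{1\}$ is the infinite tensor product of the bundles $\cO(-\Delta_n)$ by \cite[\S4.9]{Dr}. In this sense \emph{the Breuil--Kisin twist is the canonical bundle of $\Sigma$.}

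\subsection{The computation on $Z$}\label{ss:local}
\subsubsection{Witt vectors of a square-zero ideal}\label{sss:WJ}
If $J^2=0$, then $W(J)$ is a square-zero ideal, and the Witt coordinates identify it additively with $\prod_{n\ge0}J$. In these coordinates
\[
(ax)_n=w_n(a)x_n,\qquad(Fx)_n=px_{n+1},\qquad(Vx)_{n+1}=x_n,\qquad (Vx)_0=0
\]
for every Witt vector $a$. This follows from $aV^n[x]=V^n(F^n(a)[x])$, $FV=p$, and $F[x]=[x^p]=0$.

\subsubsection{Linearizing $\sR$}
On $W(J)$, the complex \eqref{e:R} is the product of the complex $J\xrightarrow{v}J$ in the variable $x_0$ and the complexes
\[
J^2\to J^2,\qquad(x_{n+1},y_n)\mapsto\bigl(px_{n+1}-w_n(\zeta)y_n,\ v^{p^{n+1}}x_{n+1}+y_n\bigr),\qquad n\ge0 .
\]
Eliminating $y_n$ turns the $n$-th complex into $J\xrightarrow{e_n}J$. The remaining target is the $n$-th coordinate of $[\sL^p]$, that is, $\sL^{p^{n+1}}\otimes J$, and $\sG$ acts trivially on it.

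\subsubsection{Linearizing $\Sigma'$}
For $\alpha\in W(J)$, formula \eqref{e:action} becomes $\zeta\mapsto\zeta+\eta\alpha$. As $\sG$ is commutative, the tangent complex of $\Sigma'$ over $\BA^1/\BG_m$ is the product of the complexes $\sL^{p^{n+1}}\to\sL^{p^{n+1}}(D_n)$, $n\ge0$. The tangent complex of $\BA^1/\BG_m$ is $\cO\to\sL^{-1}$.

The resulting extension splits on $Z$. Indeed, $1+x\in1+J\subset\BG_m$ multiplies $v$ by $1-x$ and $\zeta$ by $[1+x]^p=1+p([1+x]-1)$. So the absolute tangent complex has the form
\[
(x,(\alpha_n))\mapsto\bigl(-vx,\ (e_n\alpha_n+pc_nx)\bigr)
\]
for certain functions $c_n$. By \eqref{e:en} we have $p\in(v,e_n)$. So the terms $pc_nx$ are removed by triangular changes of coordinates in the source and the target.

\subsection{Descent of the decomposition}
\begin{lem}\label{l:diag}
Let $\Spf B$ be flat over $Z$, and let $l\ge-1$. Then $R\Hom_B(B/e_l,\bigoplus_{n\ne l}B/e_n)$ is concentrated in degree $1$.
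\end{lem}

\begin{proof}
If $a<b$, then $e_b$ is a unit multiple of $p$ modulo $e_a$. For $a=-1$ this is \eqref{e:en}, and for $a\ge0$ it is the equality $\Delta_a\cap\Delta_b=\bar\Delta_a$ from \cite[\S4.5]{Dr}. The sequence $(p,e_a)$ is regular, so $e_l$ is a nonzerodivisor modulo $e_n$ for $n\ne l$. Hence our complex is the derived completion of the ordinary direct sum $\bigoplus_{n\ne l}B/(e_l,e_n)$, placed in degree $1$. This module is killed by the open ideal $(p,e_l)$, so it is already complete.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:cot}}
It suffices to consider $\sR^m$ in place of $P^\cN$. It has the flat cover $Z\times W^m$. On this cover the transitivity triangle splits, by means of the morphism $\Sigma'\times W^m\to\sR^m$. So by \S\ref{ss:local}, each of our cotangent complexes becomes a sum over $n$ of finite free $\cO/e_n$-modules placed in degree $1$.

By Lemma~\ref{l:diag}, any morphism between two such sums preserves the index $n$, and there are no homotopies. This applies to the descent datum on the \v Cech nerve, so the decomposition descends. It also applies to the maps of the transitivity triangle, and the summands in (i) were identified in \S\ref{ss:local}. This proves (i) and (ii). For (iii), apply the same argument on $\Sigma$ and use \eqref{e:restr}. \qed

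\section{Cohomology of the spiral}\label{s:van}
In this section $X$ is small, and $P$, $f$, $m$ are as in \S\ref{sss:small}.

\subsection{Formulation}
Let $\sM$ be one of $\sA,\sB,\sE$, and let $\bar\sM_n$ be the pullback of $\sM_n$ to $\bar X^\cN$. It agrees with the derived pullback because $\bar D_n$ is a Cartier divisor on $\bar X^\cN$. Put
\[
Q_n=R\Gamma(\bar X^\cN,\bar\sM_n)\quad(n\ge-1),\qquad Q_n'=R\Gamma(\bar X^\prism,j_-^*\bar\sM_n)\quad(n\ge0).
\]
By Theorem~\ref{t:cot}(iii) we have maps $j_+^*:Q_n\to Q'_{n+1}$ and $j_-^*:Q_n\to Q'_n$, the latter being zero for $n=-1$. Put
\[
C(\sM)=\fib\Bigl(j_+^*-j_-^*:\prod_{n\ge-1}Q_n\longrightarrow\prod_{n\ge0}Q'_n\Bigr).
\]
Then $C(\sE)$ is $R\Hom$ from the pullback of $\BL_{P^\Syn/\BZ_p}$ to $\cO_{\bar X^\Syn}$. The complexes $C(\sA)$ and $C(\sB)$ have the same meaning for $\BL_{\sR/\Sigma''}$ and $\BL_{\Sigma''/\BZ_p}$.

\begin{thm}\label{t:van}
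The complexes $C(\sA)$ and $C(\sE)$ lie in degrees $\ge2$.
\end{thm}

\subsection{Reduction to the initial link}
\begin{prop}\label{p:link}
The cone of the natural map $K(\bar\sM_{-1})\to C(\sM)$ lies in degrees $\ge3$.
\end{prop}

\begin{proof}
By \eqref{e:E} we may assume that $\sM$ is $\sA$ or $\sB$. For $n\ge0$ we then have $\bar\sM_n=\sL_n/\sL_n(-\bar D_n)$, where $\sL_n$ is standard of weight $p^{n+1}$. For $0\le a\le p^n$ and $0\le b\le p^{n+1}$, consider the subsheaf
\[
\sF_n(a,b)=\sL_n(-a\sY_+-b\sY_-)/\sL_n(-\bar D_n)\subset\bar\sM_n .
\]
By \S\ref{sss:weights}, the two line bundles here are standard of weights $p^{n+1}-pa+b$ and $p^{n+1}$. So Proposition~\ref{p:K} gives:

(a) $K(\bar\sM_n)$ lies in degrees $\ge p^{n+1}+1\ge3$;

(b) $K(\sF_n(a,b))=0$ if $p^{n+1}>m$ and $p^{n+1}-pa+b>m$.

For $N\ge0$, let $C_N\to C(\sM)$ be the part formed by the $Q_n$ with $n<N$ and the $Q'_n$ with $n\le N$. Then $C_0=K(\bar\sM_{-1})$ and $C_{n+1}/C_n=K(\bar\sM_n)$. In view of (a), it remains to show that $C(\sM)/C_N=0$ for large $N$.

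By (b), the map $j_+^*:Q_n\to Q'_{n+1}$ is an isomorphism for large $n$. Hence $C(\sM)/C_N$ is the derived limit of the $Q'_n$ with respect to the maps
\[
\psi_n=j_-^*\circ(j_+^*)^{-1}:Q'_{n+1}\to Q'_n .
\]
We claim that $\psi_{n-1}\psi_n=0$ if $p^n>2m+1$. This implies that the derived limit is zero.

Put $a=p^n-m-1$. Let $Q''$ be the cohomology of the subsheaf of $j_-^*\bar\sM_n$ formed by the sections vanishing to order $a$ along $\bar\Delta_0$. By \eqref{e:Y}, the cohomology of $j_+^*\sF_n(a,0)$ is $Q'_{n+1}$ and that of $j_-^*\sF_n(a,0)$ is $Q''$. Since $p^{n+1}-pa>m$, statement (b) shows that $\psi_n$ factors through $Q''$.

Now consider $\sF=\sF_{n-1}(p^{n-1},a)$. The cohomology of $j_+^*\sF$ is $Q''$, while $j_-^*\sF=0$. Since $a>m$, statement (b) applies to $\sF$. So the composite of $Q''\to Q'_n$ with $\psi_{n-1}$ is zero.
\end{proof}

\subsection{The initial link}
Restricting \eqref{e:E} for $n=-1$ along $j_+$, we get an exact sequence of vector bundles
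\begin{equation}\label{e:HT}
0\to\cO^{\oplus m}\to E\to\cO\{-1\}\to0
\end{equation}
on $\bar X^\HT$. If $X$ is not smooth over $W(k)$, then $\cO\{-1\}$ can have nonzero sections. The next lemma says that they do not lift.

\begin{lem}\label{l:inertia}
The map $H^0(\bar X^\HT,E)\to H^0(\bar X^\HT,\cO\{-1\})$ is zero.
\end{lem}

\begin{proof}
The stack $(\BA^m)^\prism$ is the quotient of the formal scheme of pairs $(\xi,z)$, with $\xi\in W$ primitive and $z\in W^m$, by the transformations
\[
(\xi,z)\mapsto(\lambda^{-1}\xi,\ z+\xi b),\qquad\lambda\in W^\times,\ b\in W^m .
\]
The bundle $E$ has coordinates $(s,\tau)$, which are the variations of the $0$-th components $\xi_0$ and $z_0$. The quotient $\cO\{-1\}$ has the coordinate $s$. Since $\xi_0=0$ on the Hodge--Tate locus, $(\lambda,b)$ acts by
\begin{equation}\label{e:onE}
(s,\tau)\mapsto(\lambda_0^{-1}s,\ \tau+sb_0).
\end{equation}

Let $B$ be an $\BF_p$-algebra. After a flat cover, a $B$-point of $X^\HT$ is given by $\xi=V(1)$, a point $z\in P(W(B))$, and $a\in W(B)$ with $f(z)=\xi a$.

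The elements $a_0,\partial_1f(z_0),\ldots,\partial_mf(z_0)$ generate the unit ideal of $B$. To check this we may assume that $B$ is a perfect field, so $\xi=p$. If they all vanished, then $f$ would lie in the square of a maximal ideal of $P\hat\otimes_{W(k)}W(B)$. This is impossible since $X\hat\otimes_{W(k)}W(B)$ is regular. Therefore the equation
\begin{equation}\label{e:N}
a_0c=\sum_i\partial_if(z_0)\,b_i
\end{equation}
in the variables $(c,b_1,\ldots,b_m)$ defines a direct summand $N\subset B^{m+1}$ of rank $m\ge1$.

Recall that $\Ker(F:W\to W)=\BG_a^\sharp$, that $\xi$ kills it, and that $W$ acts on it through the $0$-th component \cite[\S3.2]{Dr}. If $c,b_i\in\BG_a^\sharp$ and $\lambda^{-1}=1+c$, then $(\lambda,b)$ is an automorphism of the point $(\xi,z)$ of $P^\HT$. It replaces $a$ by $\lambda(a+\sum_i\partial_if(z)b_i)$. So it is an automorphism of our point of $X^\HT$ whenever \eqref{e:N} holds.

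Thus every point of the divided power hull $N^\sharp$ gives an automorphism. A global section $(s,\tau)$ of $E$ is invariant under the universal one. By \eqref{e:onE}, $s$ then kills all $m+1$ coordinate functions on $N^\sharp$. They generate the direct summand $N^*\subset\cO(N^\sharp)$, which is a faithful $B$-module. So $s=0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:van}}
By Proposition~\ref{p:link} it suffices to treat $K(\bar\sA_{-1})$ and $K(\bar\sE_{-1})$. By Proposition~\ref{p:K}, $K(\bar\sA_{-1})$ lies in degrees $\ge2$ and $K(\bar\sB_{-1})$ lies in degrees $\ge1$. So it remains to prove injectivity of the connecting map
\[
H^1K(\bar\sB_{-1})\to H^2K(\bar\sA_{-1})^{\oplus m}.
\]
We have $\cN^{-1}\prism_X=0$ and $\cN^0\prism_X=\cO(X)$. Hence this map identifies with the connecting map $H^0(\bar X^\HT,\cO\{-1\})\to H^1(\bar X^\HT,\cO)^{\oplus m}$ of \eqref{e:HT}. It is injective by Lemma~\ref{l:inertia}. \qed

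\subsubsection{Comparison with $\Sigma$}\label{sss:Sigma not rigid}
By \eqref{e:LSigma}, the tangent cohomology of $\bar\Sigma$ has the direct factor $R\Gamma(\bar\Delta_1,\cO(\bar\Delta_1))$. Since $\bar\Delta_1=p\bar\Delta_0$, this factor is filtered by the complexes $R\Gamma(\bar\Delta_0,\cO\{-j\})$, $1\le j\le p$. By the theory of the Sen operator \cite[\S3.5]{BL}, the $j$-th one is the fiber of $j:\BF_p\to\BF_p$. So the tangent cohomology of $\bar\Sigma$ is nonzero in degrees $0$ and $1$.

\section{Proof of Theorem~\ref{t:rigid}}\label{s:rigid}
Let $\sX$ be a deformation of $\bar X^\Syn$ over $\Lambda$.

\subsection{Constructing a morphism}
\begin{lem}\label{l:extend}
The groupoid of morphisms $\sX\to X^\Syn$ extending the embedding of $\bar X^\Syn$ is a point.
\end{lem}

\begin{proof}
These groupoids form a stack on the Zariski site of $X$, and the small open subschemes form a basis. So we may assume that $X$ is small. Then $X$ is the derived zero locus of $f:P\to\BA^1$. So a morphism to $X^\Syn$ is a morphism $h$ to $P^\Syn$ together with an isomorphism between the sections $f(h)$ and $0$ of $\sR$.

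Filter $\Lambda$ by ideals with successive quotients $\BF_p$. As $\sX$ is flat, at each step we have a square-zero extension with ideal $\cO_{\bar X^\Syn}$. The obstruction to extending $h$ lies in $H^1C(\sE)$. The isomorphism classes of extensions form a torsor under $H^0C(\sE)$, and their automorphism group is $H^{-1}C(\sE)$. All three groups vanish by Theorem~\ref{t:van}.

Once $h$ is extended, $f(h)$ and $0$ are two extensions of the same section of $\sR$. They are uniquely isomorphic as such, because $H^0C(\sA)=H^{-1}C(\sA)=0$.
\end{proof}

\subsection{End of the proof}
It remains to see that the morphism $\sX\to X^\Syn\otimes\Lambda$ given by the lemma is an isomorphism. This is a local question, so let $T=\Spf B\to\sX$ be a cover as in \S\ref{sss:def}.

The morphism $T\to X^\Syn\otimes\Lambda$ is affine and faithfully flat modulo the maximal ideal of $\Lambda$. Both sides are flat over $\Lambda$, so it is itself affine and faithfully flat. The morphism
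\[
T\times_\sX T\to T\times_{X^\Syn\otimes\Lambda}T
\]
is a morphism of $\Lambda$-flat affine formal schemes which is an isomorphism modulo the maximal ideal. So it is an isomorphism. Thus $\sX$ and $X^\Syn\otimes\Lambda$ are quotients of $T$ by the same groupoid. \qed

\section{Recovering $X$ from its syntomification}\label{s:tilt}
\subsection{Nondegenerate morphisms}
Call a morphism of stacks $g:X^\Syn\to Y^\Syn$ \emph{nondegenerate} if $g^{-1}(Y^\prism)=X^\prism$. We do not assume that $g$ is a morphism over $\Sigma''$.

\begin{prop}\label{p:nondeg}
For good $X$ and $Y$, the functor $y\mapsto y^\Syn$ is an equivalence from the set $\Hom(X,Y)$ to the groupoid of nondegenerate morphisms $X^\Syn\to Y^\Syn$.
\end{prop}

The proof is given in \S\S\ref{ss:perfd}--\ref{ss:descent}.

\subsubsection{Deduction of Theorem~\ref{t:tilt}}
Apply Theorem~\ref{t:rigid} with $\Lambda=\BZ/p^n\BZ$ for all $n$. We see that reduction modulo $p$ is an equivalence $\Isom(X^\Syn,Y^\Syn)\to\Isom(\bar X^\Syn,\bar Y^\Syn)$. So it suffices to show that isomorphisms are nondegenerate.

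Let $\kappa$ be an algebraically closed field of characteristic $p$. By \cite[\S4.3]{Dr}, $X^\prism(\kappa)$ is the set $X(\kappa)$. Every other $\kappa$-point of $X^\Syn$ lies over the point $v=\zeta=0$, where $\sR(\kappa)=\kappa$ and $\kappa^\times$ acts trivially on $\sR(\kappa)$. So it has $\kappa^\times$ among its automorphisms. Thus the geometric points of $X^\prism$ are exactly those with no nontrivial automorphisms. \qed

\subsection{The perfectoid case}\label{ss:perfd}
We use the notation of \S\ref{sss:perfd}. Let $H\subset S^\cN$ be the closed substack $p=u=t=0$.

\begin{lem}\label{l:sections}
If $E\to S^\cN$ is smooth and quasi-affine, then every section over $H$ extends to $S^\cN$.
\end{lem}

\begin{proof}
Quasi-coherent sheaves on $H$ have no higher cohomology, so the section extends compatibly to all infinitesimal neighborhoods of $H$. Each graded piece of $A[u,t]/(ut-d)$ is free of rank $1$ over $A$, and it is complete for the topology induced by the $(p,u,t)$-adic one. So we get a section of the affine hull of $E$. It lands in $E$, since the only open substack of $S^\cN$ containing $H$ is $S^\cN$.
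\end{proof}

\begin{lem}\label{l:perfd}
Let $g:S^\Syn\to Y^\Syn$ be nondegenerate. Zariski-locally on $\Spf S$, there is $y:\Spf S\to Y$ such that $g$ and $y^\Syn$ have isomorphic restrictions to $S^\cN$.
\end{lem}

\begin{proof}
(i) \emph{Coordinates.} The \'etale morphism $Y^\cN\to Y^\Syn$ is an isomorphism over the complement of $Y^\prism$. So by Lemma~\ref{l:sections}, $g$ lifts to $\tilde g:S^\cN\to Y^\cN$. After localizing, we may assume that $Y$ is affine and that $\tilde g^*\sL\simeq\sL^c$ for some $c\in\BZ$.

The section $v'=\tilde g^*v$ is nilpotent on $H$. Where $v'=0$, the group $\sG$ is an inverse limit of successive extensions of line bundles. So the $\sG$-torsor defined by $\tilde g$ is trivial on $H$. It is an inverse limit of a tower of smooth affine morphisms, so by Lemma~\ref{l:sections} it is trivial. Thus $S^\cN\to Y^\cN\to\Sigma'$ is given by a triple $(\sL^c,v',\zeta)$.

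(ii) \emph{The sign of $c$.} Both $v'$ and $\zeta_0$ vanish at the points of $H$. If $c=0$, they belong to $A$ and so vanish at all points. This contradicts nondegeneracy.

Suppose $c>0$. Then $v'=at^c$ and $\zeta=[u^{pc}]\zeta'$ with $a\in A$, $\zeta'\in W(A)$. By nondegeneracy $U_\pm$ maps to $\Sigma_\pm$, and $a,\zeta'$ are invertible. We may take $a=1$. If $c<0$, the same holds with $u,t$ and $U_+,U_-$ interchanged and $c$ replaced by $|c|$. In both cases
\[
\eta=p+[d^{p|c|}]\zeta'\in W(A).
\]
Let $g_\pm:\Spf A\to Y^\prism$ be the restriction of $\tilde g$ to the preimage of $\Sigma_\pm$. Then $g_+^{-1}(\Delta_0)$ is defined by $d^{|c|}$, and $g_-^{-1}(\Delta_0)$ is defined modulo $p$ by $d^{p|c|}$.

If $c<0$, the gluing in $S^\Syn$ gives $g_+\simeq g_-\circ\varphi$. Then $d^{|c|}$ and $d^{p^2|c|}$ generate the same ideal of $S^\flat$. This is impossible, since $d$ is a topologically nilpotent nonzerodivisor there. So $c>0$ and $g_-\simeq g_+\circ\varphi$.

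(iii) \emph{Frobenius equivariance.} We have $\eta\in W(A)$ and $R\Gamma(S^\cN,W)=W(A)$. Since $Y$ is affine, it follows that $F'\circ\tilde g:S^\cN\to Y^\prism$ factors through $\Spf A$. Restricting to $U_+$ and $U_-$, we get $F\circ g_+\simeq g_-$. So $g_+$ is a fixed point of the functor $\sigma:h\mapsto F\circ h\circ\varphi^{-1}$.

(iv) \emph{Contraction.} Let $\mathcal C_r$ be the groupoid of morphisms $\Spf(A/p^r)\to Y^\prism$, $r\ge1$. By \S\ref{sss:WJ}, $F$ kills $W(p^rA/p^{r+1}A)$. So there is a functor $\mathcal C_r\to\mathcal C_{r+1}$ whose composites with the restriction functor, in both orders, are $\sigma$. Hence restriction is an equivalence on groupoids of fixed points of $\sigma$.

The image of $g_+$ in $\mathcal C_1$ is given by a primitive $\xi\in W(S^\flat)=A$ and a map $y:\Spf A/(\xi)\to Y$. It has no automorphisms because $\xi$ is a nonzerodivisor, so its fixed point structure is unique. The perfect prism $(A,(\xi))$ and the map $y$ define a $\sigma$-fixed morphism $\Spf A\to Y^\prism$ with the same image in $\mathcal C_1$. So this morphism is isomorphic to $g_+$.

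Comparing the preimages of $\Delta_0$, we get $(\xi)=(d^c)$. As $\xi$ is distinguished, $c=1$. So $y$ is a morphism $\Spf S\to Y$, and $\tilde g|_{U_+}\simeq y^\cN|_{U_+}$.

(v) \emph{Extension from $U_+$.} Both $\tilde g$ and $y^\cN$ induce the pair $(\sL,t)$. The isomorphism over $U_+$ is the identity on $\sL$, since $t$ is a nonzerodivisor. So it consists of an element $\alpha\in\sG(U_+)$ and an isomorphism of two $\sR(U_+)$-points of $Y$. The Witt components of $\alpha$, of $\zeta$, and of the terms of \eqref{e:R} are sections of bundles $\sL^w$ with $w\ge0$. For such $w$ we have $R\Gamma(S^\cN,\sL^w)=R\Gamma(U_+,\sL^w)$. So the isomorphism extends to $S^\cN$.
\end{proof}

\subsection{Descent}\label{ss:descent}
\begin{lem}\label{l:noaut}
Let $y:\Spf S\to Y$, and let $\Spf B$ be flat over $S^\cN$. Then the resulting morphism $\Spf B\to Y^\Syn$ has no nontrivial automorphisms.
\end{lem}

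\begin{proof}
We may replace $Y^\Syn$ by $Y^\cN$, which has the same stabilizers, and use the coordinates of \S\ref{ss:coord}. The elements $p$ and $e_n$, $n\ge-1$, are nonzerodivisors in $B$. An automorphism of the point of $\Sigma'$ fixes $v$, so it is the identity on $\sL$. By \eqref{e:action} it is then given by $\alpha$ with $\eta\alpha=0$. Passing to ghost components, we get $\alpha=0$.

In ghost components the map \eqref{e:R} is block diagonal, and the blocks have determinants $e_n$. So it is injective on $B$-points. Thus $\sR(B)$ is an ordinary ring, and $Y(\sR(B))$ is a set.
\end{proof}

\subsubsection{Proof of Proposition~\ref{p:nondeg}}
Let $g$ be nondegenerate. By \S\ref{sss:small} and Lemma~\ref{l:perfd}, there is a cover of $X$ by maps $x_i:\Spf S_i\to X$, with $S_i$ perfectoid, such that the $S_i^\cN$ form a flat cover of $X^\Syn$ and the restriction of $g$ to $S_i^\cN$ comes from some $y_i:\Spf S_i\to Y$. In particular, $g$ maps $X^\HT$ to $Y^\HT$.

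The morphism $X^\HT\to X$ is a homeomorphism. The direct image of $\cO$ under it is $\cO_X$, by $F$-smoothness for $i=0$. So the composite $X^\HT\to Y^\HT\to Y$ factors through a unique $y:X\to Y$. Restricting to the Hodge--Tate locus $\Spf S_i\subset U_+$, we get $y_i=y\circ x_i$.

Hence $g$ and $y^\Syn$ are isomorphic on a flat cover of $X^\Syn$. By Lemma~\ref{l:noaut}, these isomorphisms agree on overlaps, and $y^\Syn$ has no automorphisms. So $g\simeq y^\Syn$ in exactly one way. Finally, the above construction recovers $y$ from $y^\Syn$. \qed

\end{document}
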